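\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{\mathcal{X}}

\title[Two normalized solutions by convexity]{Two normalized solutions for a quasi-linear Schr\"odinger equation: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jeanjean, Luo and Wang that a quasi-linear Schr\"odinger equation has two solutions of prescribed $L^2$-norm, a minimizer and a mountain pass solution. When the potential $|u|^{p-1}$ is frozen, the energy is strictly convex in the density $u^2$. Minimizing it defines a continuous map which lowers the energy, and both solutions are found as fixed points of this map. The proof uses no perturbation of the functional and no Palais-Smale sequence.
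\end{abstract}
\maketitle

\section{Introduction}

This paper deals with standing waves of the quasi-linear Schr\"odinger equation
$$i\partial_t\varphi+\Delta\varphi+\varphi\Delta(|\varphi|^2)+|\varphi|^{p-1}\varphi=0\quad\mbox{in }\R^+\times\R^N,$$
whose physical background is described in \cite{CJS}. We assume throughout that
$$N\geq1,\qquad 1+\frac4N<p<3+\frac4N .$$
The profile $u$ of a standing wave $e^{-i\lambda t}u(x)$, which we take to be real, satisfies
\begin{equation}\label{Pl}
-\Delta u-u\Delta(u^2)-\lambda u-|u|^{p-1}u=0\quad\mbox{in }\R^N.\tag{$P_\lambda$}
\end{equation}
The energy space is $\X:=\{u\in W^{1,2}(\R^N):\ u\nabla u\in L^2(\R^N)\}$, with the distance
$$d(u,v):=\|u-v\|_{W^{1,2}}+\|\nabla(u^2)-\nabla(v^2)\|_2 .$$
A function $u\in\X$ is a weak solution of \eqref{Pl} if, for all $\phi\in C_0^\infty(\R^N)$,
\begin{equation}\label{weak}
\int_{\R^N}\Big((1+2u^2)\nabla u\cdot\nabla\phi+2u|\nabla u|^2\phi-|u|^{p-1}u\phi\Big)dx=\lambda\int_{\R^N}u\phi\,dx.
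\end{equation}
For $c>0$ let $S(c):=\{u\in\X:\ \|u\|_2^2=c\}$, and let
$$J(u):=\frac12\int_{\R^N}|\nabla u|^2dx+\int_{\R^N}u^2|\nabla u|^2dx-\frac1{p+1}\int_{\R^N}|u|^{p+1}dx.$$
As in \cite{JLW}, we call $u\in S(c)$ a critical point of $J$ on $S(c)$ if it is a weak solution of \eqref{Pl} for some $\lambda\in\R$. We set
$$m(c):=\inf_{S(c)}J,\qquad c(p,N):=\inf\{c>0:\ m(c)<0\}.$$

By the work of Colin, Jeanjean and Squassina \cite{CJS} and of Jeanjean and Luo \cite{JL}, one has $0<c(p,N)<\infty$, and $m(c)$ is attained when $c\geq c(p,N)$. Jeanjean, Luo and Wang \cite[Theorem 1.1]{JLW} then obtained the following theorem. Our purpose is to give a simpler proof of it. The results of \cite{CJS,JL} just quoted are not assumed, and are recovered along the way.

\begin{thm}\label{main}
There is a $c_0\in(0,c(p,N))$ such that the following holds for every $c>c_0$.
\begin{itemize}
\item[i)] $J$ has a critical point $v_c$ on $S(c)$. It is a local minimizer if $c<c(p,N)$ and a global minimizer if $c\geq c(p,N)$. Moreover
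$$J(v_c)\ \begin{cases}>0&\mbox{if } c<c(p,N),\\ =0&\mbox{if } c=c(p,N),\\ <0&\mbox{if } c>c(p,N).\end{cases}$$
\item[ii)] If $N\geq5$, assume also that $p\leq\frac{N+2}{N-2}$. Then $J$ has a second critical point $u_c$ on $S(c)$, with $J(u_c)>\max\{0,J(v_c)\}$. Its energy is a mountain pass level: for some $u_0\in S(c)$,
\begin{equation}\label{mp}
J(u_c)=\inf_{g\in\Gamma_c}\max_{t\in[0,1]}J(g(t))>\max\{J(u_0),J(v_c)\},
\end{equation}
where $\Gamma_c$ is the set of $d$-continuous paths in $S(c)$ from $u_0$ to $v_c$.
\end{itemize}
The functions $u_c$ and $v_c$ are Schwarz symmetric, and their Lagrange multipliers $\lambda_c$ and $\beta_c$ are negative.
\end{thm}

\begin{remark}
In \cite{JLW} the level $J(u_c)$ is reached as a limit of mountain pass levels of perturbed functionals, whereas \eqref{mp} concerns $J$ itself. We also obtain the local minimality of $v_c$ in an $L^{p+1}$-neighborhood, which implies local minimality for $d$.
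\end{remark}

The obstacle to a standard minimax argument is that $J$ is not differentiable on $\X$ when $N\geq2$. In \cite{JLW}, following \cite{LLW}, the term $\frac\mu4\|\nabla u\|_4^4$ is added to $J$. One then constructs Palais-Smale sequences which are nearly symmetric and nearly satisfy the Pohozaev identity, proves that they converge, and lets $\mu\to0$ with the help of a Moser iteration.

Other methods have since been applied to the problem. The change of unknown of \cite{CJ,LWW} is used in \cite{CRSZ} to recover the global minimizers. Finding normalized mountain pass solutions in that way is listed there as an open problem. A global branch argument gives two normalized solutions in \cite{DSZZ}, for equations in which $1+2u^2$ is replaced by a bounded coefficient. Uniqueness and non-degeneracy of the positive solution of \eqref{Pl}, and the dependence of its mass on $\lambda$, are studied in \cite{GR,WLT}. We do not know of a proof of the whole of Theorem \ref{main} other than that of \cite{JLW}.
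\medskip

Our proof goes as follows. Given a Schwarz symmetric function $u$, let $Tu$ minimize
$$v\longmapsto\frac12\int_{\R^N}|\nabla v|^2dx+\int_{\R^N}v^2|\nabla v|^2dx-\frac12\int_{\R^N}u^{p-1}v^2dx$$
among the Schwarz symmetric $v$ with $\|v\|_2^2\leq c$. As functions of $v^2$, the first term is convex, the quasi-linear term is strictly convex, and the last term and the mass are linear. So $Tu$ is unique, and by compactness it depends continuously on $u$. Moreover $J(Tu)<J(u)$ unless $Tu=u$. Thus $T$ can replace a deformation flow: applying it once to almost optimal paths yields a fixed point at the mountain pass level. A fixed point is a minimizer of its own frozen problem, so it solves \eqref{Pl} with $\lambda\leq0$, and it has mass $c$ if $\lambda<0$. The value $\lambda=0$ is excluded by an ODE computation.

Several ingredients come from earlier work. The convexity of $\|\nabla v\|_2^2$ in $v^2$ and the relaxation of the mass constraint to an inequality are classical in Thomas-Fermi theory \cite{BBL}. For the use of this relaxation with normalized solutions, see \cite{BM}. Linearizing the concave part of a functional is a known descent scheme \cite{EST,PL,YR}. The minimax is that of Ambrosetti and Rabinowitz \cite{AR}, and mountain pass theorems which exploit convexity were given by Szulkin \cite{Sz} and Burton \cite{Bu}. From \cite{JLW} we keep the idea of minimizing away from $0$ and the reasons why $\lambda\neq0$. What we add is the observation that the map $T$ handles the lack of smoothness, the compactness and the inequality $\lambda\leq 0$ at the same time.

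\subsection{Notations and classical inequalities}
We write $\|\cdot\|_s$ for the norm of $L^s(\R^N)$ and $C$ for positive constants. We set $c_*:=c(p,N)$, and $2^*:=\frac{2N}{N-2}$ if $N\geq3$, $2^*:=\infty$ otherwise. We split $J=E-P$, where
$$E(u):=\frac12\|\nabla u\|_2^2+\frac14\|\nabla(u^2)\|_2^2,\qquad P(u):=\frac1{p+1}\|u\|_{p+1}^{p+1}.$$
Schwarz symmetric means non-negative, radial and non-increasing in $|x|$. Let
$$D(c):=\{u\in\X:\ \|u\|_2^2\leq c\},\qquad K(c):=\{u\in D(c):\ u\mbox{ is Schwarz symmetric}\}.$$
\emph{These two sets always carry the topology of $L^{p+1}(\R^N)$.} Besides basic real analysis, we use only the following facts.
\smallskip

(A) \emph{Gagliardo-Nirenberg inequalities} \cite{Ni}. For $u\in\X$ and $2<s<2^*$,
\begin{equation}\label{GN}
\|u\|_s^s\leq C\|u\|_2^{s-\frac{N(s-2)}2}\|\nabla u\|_2^{\frac{N(s-2)}2},\qquad
\|u\|_{4+4/N}^{4+4/N}\leq C\|u\|_2^{4/N}\|\nabla(u^2)\|_2^2 .
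\end{equation}
The second one is $\|f\|_{2+2/N}^{2+2/N}\leq C\|f\|_1^{2/N}\|\nabla f\|_2^2$ with $f=u^2$. By interpolation, convergence for $d$ implies convergence in $L^{p+1}$. In particular $J$ is $d$-continuous.
\smallskip

(B) \emph{Rearrangement} \cite[Sections 3.3--3.5 and 7.17]{LL}. Let $u^*$ be the Schwarz symmetrization of $|u|$. Then $\|u^*\|_s=\|u\|_s$, $\|u^*-v^*\|_s\leq\|u-v\|_s$, $\int uv\leq\int u^*v^*$ and $\|\nabla u^*\|_2\leq\|\nabla u\|_2$. Since $(u^2)^*=(u^*)^2$, it follows that $E(u^*)\leq E(u)$ for $u\in\X$.
\smallskip

(C) \emph{Convexity inequality for gradients} \cite[Theorems 6.17 and 7.8]{LL}. If $u,v\in W^{1,2}(\R^N)$, then $z:=\sqrt{u^2+v^2}\in W^{1,2}(\R^N)$, with $\nabla z=(u\nabla u+v\nabla v)/z$ where $z>0$ and $\nabla z=0$ elsewhere. Hence $|\nabla z|^2\leq|\nabla u|^2+|\nabla v|^2$.

\section{A non-existence result}

The next lemma will exclude the multiplier $\lambda=0$. Its content is that of \cite[Section 2]{JLW}, restricted to symmetric functions. The identity \eqref{radial} also appears in the appendix of \cite{JLW}, which is due to Watanabe.

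\begin{lem}\label{zero}
Let $u\in\X\setminus\{0\}$ be a Schwarz symmetric weak solution of \eqref{Pl} with $\lambda=0$. Then
$$N\geq5\qquad\mbox{and}\qquad (N-2)E(u)=NP(u).$$
\end{lem}

\begin{proof}
As a function of $r=|x|$, $u$ belongs to $W^{1,2}_{loc}(0,\infty)$, and \eqref{weak} gives
$$\big(r^{N-1}(1+2u^2)u'\big)'=r^{N-1}\big(2u|u'|^2-u^p\big)\quad\mbox{in }\mathcal D'(0,\infty).$$
The right-hand side is locally integrable, so $u\in C^1(0,\infty)$. It is then continuous, so $u\in C^2(0,\infty)$. With $y:=\sqrt{1+2u^2}\,u'$ the equation becomes
\begin{equation}\label{ode}
(r^{N-1}y)'=-\frac{r^{N-1}u^p}{\sqrt{1+2u^2}}\leq0.
\end{equation}
Hence $H:=\frac12y^2+\frac1{p+1}u^{p+1}$ satisfies $H'=-\frac{N-1}ry^2$, and
\begin{equation}\label{radial}
(r^NH)'=r^{N-1}\Big(\frac N{p+1}u^{p+1}-\frac{N-2}2y^2\Big).
\end{equation}
Since $r^{N-1}H\in L^1(0,\infty)$, the function $r^NH$ tends to $0$ along some sequence $r\to0$ and along some sequence $r\to\infty$. Integrating \eqref{radial} gives $(N-2)E(u)=NP(u)$. In particular $N\geq3$.

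Choose $r_0$ with $u'(r_0)<0$. By \eqref{ode}, and since $u\leq u(r_0)$ on $[r_0,\infty)$, there is a $\delta>0$ with $-u'(r)\geq\delta r^{1-N}$ for $r\geq r_0$. Thus $u(r)\geq\frac\delta{N-2}r^{2-N}$ for $r\geq r_0$, and $u\in L^2(\R^N)$ forces $N\geq5$.
\end{proof}

\section{Freezing the potential}

In this section we construct the map $T$. We begin with the shape of $J$ on $D(c)$.

\begin{lem}[Geometry]\label{geometry}
\mbox{}
\begin{enumerate}
\item For every $\bar c>0$ there are $M,\rho>0$ such that, for all $u\in D(\bar c)$,
\begin{align}
J(u)&\geq\tfrac12E(u)-M,\label{coercive}\\
J(u)&\geq P(u)\quad\mbox{if }P(u)\leq2\rho.\label{barrier}
\end{align}
\item We have $0<c_*<\infty$, and $J(u)>0$ whenever $u\in\X$ and $0<\|u\|_2^2<c_*$.
\end{enumerate}
\end{lem}

\begin{proof}
For $2<s<\min\{p+1,2^*\}$ write $p+1=\tau s+(1-\tau)(4+\frac4N)$ with $\tau\in(0,1)$. H\"older's inequality and \eqref{GN} give, for some $\sigma>0$,
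\begin{equation}\label{theta}
P(u)\leq C\|u\|_2^{\sigma}E(u)^{\theta},\qquad\theta=1+\frac{\tau N}4\Big(s-2-\frac4N\Big).
\end{equation}
The number $2+\frac4N$ lies inside the range of $s$, so we may take $\theta<1$, $\theta=1$ or $\theta>1$. The first choice gives \eqref{coercive} and the last gives \eqref{barrier}. The choice $\theta=1$ shows that $J\geq0$ on $D(c)$ for small $c$, so $c_*>0$.

For $u\neq0$, the function $u(\cdot/t)$ has mass $t^N\|u\|_2^2$ and energy $t^{N-2}(E(u)-t^2P(u))$. This is negative for large $t$, so $c_*<\infty$. If $J(u)\leq0$ it is negative for every $t>1$, so $\|u\|_2^2\geq c_*$.
\end{proof}

From now on, given $c>0$, we denote by $M,\rho$ the constants associated with $\bar c=\max\{c,c_*+1\}$. They are the same for all $c\leq c_*+1$.

\begin{lem}[Compactness]\label{compact}
If $\{u_n\}\subset K(c)$ and $\{E(u_n)\}$ is bounded, then a subsequence converges in $L^{p+1}$ to some $u\in K(c)$, and along it $E(u)\leq\liminf E(u_n)$.
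\end{lem}

\begin{proof}
A subsequence converges weakly in $W^{1,2}$ and a.e.\ to a Schwarz symmetric $u$ with $\|u\|_2^2\leq c$. By \eqref{GN}, $\{u_n\}$ is bounded in $L^2\cap L^{4+4/N}$. As $u_n$ is non-increasing in $|x|$, this implies
$$u_n(x)\leq C\min\big\{|x|^{-N/2},\,|x|^{-N/(4+4/N)}\big\}.$$
The right-hand side is in $L^{p+1}$ because $2<p+1<4+\frac4N$. So $u_n\to u$ in $L^{p+1}$ by dominated convergence. In particular $u_n^2\to u^2$ in $L^1_{loc}$, and the bounded sequence $\{\nabla(u_n^2)\}$ converges weakly in $L^2$ to $\nabla(u^2)$. We conclude by weak lower semicontinuity of the $L^2$-norm.
\end{proof}

For $u,v\in K(c)$ and $t\in[0,1]$ we consider the segment between the two densities,
$$[u,v]_t:=\sqrt{(1-t)u^2+tv^2}.$$

\begin{lem}[Convexity]\label{convex}
The map $t\mapsto[u,v]_t$ is a $d$-continuous path in $K(c)$, and it lies in $S(c)$ if $u,v\in S(c)$. Moreover
\begin{equation}\label{conv}
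E([u,v]_t)\leq(1-t)E(u)+tE(v)-\frac{t(1-t)}4\|\nabla(u^2-v^2)\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $z_t:=[u,v]_t$ is Schwarz symmetric, and both $\|z_t\|_2^2$ and $\nabla(z_t^2)$ are affine in $t$. By (C), $|\nabla z_t|^2\leq(1-t)|\nabla u|^2+t|\nabla v|^2$. This proves everything except the continuity in $W^{1,2}$. The formula in (C) shows that $\nabla z_t(x)$ is continuous in $t$ for a.e.\ $x$: this is clear where $uv>0$, and the formula reduces to $\sqrt t\,\nabla v$ where $u=0$ and to $\sqrt{1-t}\,\nabla u$ where $v=0$. Since $z_t\leq u+v$ and $|\nabla z_t|\leq|\nabla u|+|\nabla v|$, dominated convergence applies.
\end{proof}

For $u\in K(c)$ we define the frozen functional
$$G_u(v):=E(v)-\frac12\int_{\R^N}u^{p-1}v^2dx,\qquad v\in D(c).$$
By H\"older's inequality, the integral is continuous in $(u,v)\in L^{p+1}\times L^{p+1}$. The convexity of $s\mapsto s^{(p+1)/2}$ gives $P(v)-P(u)\geq\frac12\int u^{p-1}(v^2-u^2)dx$, that is,
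\begin{equation}\label{major}
J(v)-J(u)\leq G_u(v)-G_u(u).
\end{equation}

\begin{prop}\label{T}
For every $u\in K(c)$, the functional $G_u$ has a unique minimizer $Tu$ on $K(c)$. Furthermore:
\begin{enumerate}
\item $Tu$ minimizes $G_u$ on $D(c)$;
\item if $Tu\neq u$, then $J([u,Tu]_t)<J(u)$ for all $t\in(0,1]$, and in particular $J(Tu)<J(u)$;
\item the maps $T:K(c)\to K(c)$ and $J\circ T:K(c)\to\R$ are continuous.
\end{enumerate}
\end{prop}

\begin{proof}
Since $G_u(0)=0$, we need only consider those $v\in K(c)$ with $G_u(v)\leq0$. For them, H\"older's inequality and \eqref{theta} with $\theta=1$ give $E(v)\leq C\|u\|_{p+1}^{p-1}E(v)^{2/(p+1)}$, so that
\begin{equation}\label{bound}
E(v)\leq CP(u),
\end{equation}
with $C$ depending only on $p,N,c$. A minimizer therefore exists by Lemma \ref{compact}. The integral in $G_u$ is affine along segments, so \eqref{conv} holds with $G_u$ in place of $E$. Two minimizers $v,w$ thus satisfy $\nabla(v^2-w^2)=0$, and $v=w$ because $v^2-w^2\in L^1$.

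Point (1) holds because $G_u(v^*)\leq G_u(v)$ by (B). For Point (2), we use \eqref{major}, convexity and uniqueness:
$$J([u,Tu]_t)-J(u)\leq G_u([u,Tu]_t)-G_u(u)\leq t\big(G_u(Tu)-G_u(u)\big)<0.$$

For Point (3), let $u_n\to u$ in $K(c)$. By \eqref{bound} and Lemma \ref{compact}, every subsequence has a further subsequence along which $Tu_n\to w\in K(c)$ and
$$G_u(w)\leq\liminf G_{u_n}(Tu_n)\leq\limsup G_{u_n}(Tu_n)\leq\lim G_{u_n}(Tu)=G_u(Tu).$$
By uniqueness $w=Tu$, and equality holds throughout. Hence $Tu_n\to Tu$ and $E(Tu_n)\to E(Tu)$, and so $J(Tu_n)\to J(Tu)$.
\end{proof}

\begin{lem}[Fixed points are solutions]\label{fixed}
Let $u\in K(c)\setminus\{0\}$ satisfy $Tu=u$. Then $u$ is a weak solution of \eqref{Pl} for some $\lambda$, and one of the following holds:
\begin{itemize}
\item[(a)] $\lambda<0$ and $u\in S(c)$;
\item[(b)] $\lambda=0$, $N\geq5$, $p>\frac{N+2}{N-2}$ and $J(u)=\frac2{N-2}P(u)$.
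\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{T} (1), $u$ minimizes $G_u$ on $D(c)$. Let $\phi\in C_0^\infty(\R^N)$. For all $s,t\in\R$ we have $su+t\phi\in\X$, and the expression defining $G_u(su+t\phi)$ is a polynomial in $(s,t)$. Define $\lambda$ by
\begin{equation}\label{lambda}
\lambda\|u\|_2^2:=\frac d{ds}G_u(su)\Big|_{s=1}=\|\nabla u\|_2^2+\|\nabla(u^2)\|_2^2-\|u\|_{p+1}^{p+1}.
\end{equation}
Put $s(t):=\|u\|_2/\|u+t\phi\|_2$ for small $t$. Then $s(t)(u+t\phi)\in D(c)$ and $s'(0)=-\|u\|_2^{-2}\int u\phi\,dx$. Therefore
$$0=\frac d{dt}G_u\big(s(t)(u+t\phi)\big)\Big|_{t=0}=\frac d{dt}G_u(u+t\phi)\Big|_{t=0}-\lambda\int_{\R^N}u\phi\,dx,$$
which is \eqref{weak}.

The point $s=1$ minimizes $G_u(su)$ on $[0,\sqrt c/\|u\|_2]$. So $\lambda\leq0$, and $\lambda=0$ if $\|u\|_2^2<c$. Hence either (a) holds or $\lambda=0$. In the latter case Lemma \ref{zero} gives $N\geq5$ and $E(u)=\frac N{N-2}P(u)$, while \eqref{lambda} gives $(p+1)P(u)>2E(u)$. This is (b).
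\end{proof}

\section{Existence of the two solutions}

We now find two fixed points of $T$. The first comes from the problem
$$\tilde m(c):=\inf\{J(u):\ u\in D(c),\ P(u)\geq\rho\}.$$

\begin{lem}[The minimizer]\label{min}
We have $\tilde m(c_*)\leq0$, and $\tilde m(c)<0$ for $c>c_*$. There is a $c_0\in(0,c_*)$ such that, for every $c>c_0$, we have $\tilde m(c)<\rho/N$ and $\tilde m(c)$ is attained at some $v_c\in K(c)$. This function is a local minimizer of $J$ on $D(c)$, and $Tv_c=v_c$.
\end{lem}

\begin{proof}
Let $c'>c_*$. By the definition of $c_*$ there is a $u\in D(c')$ with $J(u)<0$. By \eqref{barrier} and \eqref{coercive}, $P(u)>2\rho$ and $E(u)<2M$. In particular $\tilde m(c')<0$.

Now let $c\leq c_*<c'\leq c_*+1$ and $t:=\sqrt{c/c'}$. With $u$ as above, $tu\in D(c)$, $P(tu)>2\rho\,t^{p+1}$ and
$$J(tu)\leq E(u)-t^{p+1}P(u)\leq(1-t^{p+1})E(u)\leq2M(1-t^{p+1}).$$
Letting $c'\downarrow c_*$, we get
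$$\tilde m(c)\leq2M\Big(1-(c/c_*)^{\frac{p+1}2}\Big)\qquad\mbox{whenever }\ \tfrac12<(c/c_*)^{\frac{p+1}2}\leq1.$$
So $\tilde m(c_*)\leq0$, and $\tilde m(c)<\rho/N$ for all $c>c_0$ if $c_0<c_*$ is close enough to $c_*$.

By (B) we may take a minimizing sequence in $K(c)$. Then \eqref{coercive} and Lemma \ref{compact} give a minimizer $v_c\in K(c)$. As $J(v_c)<\rho$, \eqref{barrier} excludes $P(v_c)=\rho$. Thus $v_c$ minimizes $J$ on the open subset $\{P>\rho\}$ of $D(c)$. Finally $[v_c,Tv_c]_t\to v_c$ as $t\to0$, so Proposition \ref{T} (2) forces $Tv_c=v_c$.
\end{proof}

Fix $c>c_0$, and define
$$\Lambda_c:=\{h\in C([0,1],K(c)):\ h(0)=0,\ h(1)=v_c\},\qquad\gamma(c):=\inf_{h\in\Lambda_c}\sup_{t\in[0,1]}J(h(t)).$$
The path $t\mapsto tv_c$ shows that $\gamma(c)<\infty$. Every path of $\Lambda_c$ meets the set $\{P=\rho\}$, so by \eqref{barrier} and Lemma \ref{min},
\begin{equation}\label{gap}
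\gamma(c)\geq\rho>\max\{0,J(v_c)\}.
\end{equation}

\begin{lem}[The mountain pass]\label{pass}
There is a $u_c\in K(c)$ with $Tu_c=u_c$ and $J(u_c)=\gamma(c)$.
\end{lem}

\begin{proof}
Choose $h_n\in\Lambda_c$ with $J\circ h_n\leq\gamma(c)+\frac1n$. The map $T$ is continuous and fixes $0$ and $v_c$, so $T\circ h_n\in\Lambda_c$. Hence there is a point $w_n$ on the path $h_n$ such that
$$J(Tw_n)\geq\gamma(c)-\tfrac1n,\qquad J(w_n)\leq\gamma(c)+\tfrac1n .$$
By \eqref{coercive} and Lemma \ref{compact}, a subsequence of $\{w_n\}$ converges to some $u_c\in K(c)$ with $J(u_c)\leq\gamma(c)$. Since $J\circ T$ is continuous,
$$J(Tu_c)\geq\gamma(c)\geq J(u_c).$$
Proposition \ref{T} (2) gives $Tu_c=u_c$, and then $J(u_c)=\gamma(c)$.
\end{proof}

It remains to see that $\gamma(c)$ is also a mountain pass level on $S(c)$. Fix a Schwarz symmetric $\psi\in C_0^\infty(\R^N)$ with $\|\psi\|_2=1$, and let $\psi_\varepsilon(x):=\varepsilon^{N/2}\psi(\varepsilon x)$. Then $\|\psi_\varepsilon\|_2=1$, while $E(\psi_\varepsilon)\to0$ and $P(\psi_\varepsilon)\to0$ as $\varepsilon\to0$. We take $u_0:=\sqrt c\,\psi_{\varepsilon_0}$, with $\varepsilon_0$ so small that $E(u_0)<\rho$. Then
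\begin{equation}\label{start}
J(tu_0)\leq E(u_0)<\gamma(c)\qquad\mbox{for all }t\in[0,1].
\end{equation}

\begin{lem}[Identification of the level]\label{level}
With this choice of $u_0$,
$$\gamma(c)=\inf_{g\in\Gamma_c}\max_{t\in[0,1]}J(g(t)).$$
\end{lem}

\begin{proof}
Let $g\in\Gamma_c$. By (A) and (B), $t\mapsto g(t)^*$ is a continuous path in $K(c)$ from $u_0$ to $v_c$, and $J(g(t)^*)\leq J(g(t))$. Preceded by $t\mapsto tu_0$, it gives a path of $\Lambda_c$. In view of \eqref{start}, $\max J\circ g\geq\gamma(c)$.

Conversely, let $b>\gamma(c)$. By \eqref{start} there is a continuous path $h$ in $K(c)$ from $u_0$ to $v_c$, passing through $0$, on which $J<b$. We restore the mass at finitely many points of $h$ and join them by segments. For $w\in K(c)$ let
$$w^\varepsilon:=\sqrt{w^2+(c-\|w\|_2^2)\psi_\varepsilon^2}\ \in K(c)\cap S(c).$$
We have $0\leq w^\varepsilon-w\leq\sqrt c\,\psi_\varepsilon$, so $w^\varepsilon\to w$ in $L^{p+1}$ as $\varepsilon\to0$. By (C) and the triangle inequality, $\limsup E(w^\varepsilon)\leq E(w)$. Given $n$, we can thus choose $\varepsilon$ such that the functions $w_j:=h(j/n)^\varepsilon$, $0\leq j\leq n$, satisfy
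$$J(w_j)<b,\qquad\|w_j-h(j/n)\|_{p+1}\leq\tfrac1n .$$
Note that $w_0=u_0$ and $w_n=v_c$. Since $h$ is uniformly continuous, $\delta_n:=\max_j\|w_{j+1}-w_j\|_{p+1}$ tends to $0$.

By Lemma \ref{convex}, the segments $[w_j,w_{j+1}]_t$ form a path $g_n\in\Gamma_c$. Let $z=[w_j,w_{j+1}]_t$. By \eqref{conv}, $E(z)\leq E(w_k)$ for $k=j$ or $k=j+1$. Also $z$ lies pointwise between $w_j$ and $w_{j+1}$, so $\|z-w_k\|_{p+1}\leq\delta_n$. As $P$ is Lipschitz on bounded subsets of $L^{p+1}$,
$$J(z)\leq J(w_k)+P(w_k)-P(z)\leq b+C\delta_n,$$
with $C$ independent of $n$. We let $n\to\infty$ and then $b\downarrow\gamma(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_0$ be given by Lemma \ref{min}, and let $c>c_0$.

i) The fixed point $v_c$ satisfies $P(v_c)\geq\rho$ and $J(v_c)<\rho/N$. This excludes case (b) of Lemma \ref{fixed}. So $v_c$ belongs to $S(c)$ and solves \eqref{Pl} with a multiplier $\beta_c<0$. It is a local minimizer on $D(c)$, hence on $S(c)$. If $c\geq c_*$, then $J(v_c)=\tilde m(c)\leq0$, whereas $J\geq0$ on $D(c)\cap\{P<\rho\}$ by \eqref{barrier}. So $v_c$ is then a global minimizer.

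If $c>c_*$, then $J(v_c)<0$ by Lemma \ref{min}. If $c<c_*$, then $J(v_c)>0$ by Lemma \ref{geometry} (2). If $c=c_*$, the same lemma gives $J(tv_c)>0$ for $0<t<1$. Hence $J(v_c)\geq0$, and so $J(v_c)=0$.

ii) The fixed point $u_c$ of Lemma \ref{pass} satisfies $J(u_c)>\max\{0,J(v_c)\}$ by \eqref{gap}. In particular $u_c\neq0$. Case (b) of Lemma \ref{fixed} is excluded by the assumption on $p$. So $u_c$ belongs to $S(c)$ and solves \eqref{Pl} with a multiplier $\lambda_c<0$. Formula \eqref{mp} follows from Lemma \ref{level}, \eqref{gap} and \eqref{start}.

Both functions lie in $K(c)$, so they are Schwarz symmetric.
\end{proof}

\begin{remark}
The restriction on $p$ in ii) is used only in the last step. If $N\geq5$ and $p>\frac{N+2}{N-2}$, the function $u_c$ is still a non-trivial solution of \eqref{Pl} at the level \eqref{mp}. In that case either all the conclusions of ii) hold, or $\lambda_c=0$ and $\|u_c\|_2^2\leq c$.
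\end{remark}

\end{document}
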